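\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{The triangle inequality for earthquakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that among all sequences of left earthquakes joining two hyperbolic surfaces, the single earthquake given by Thurston's theorem has the smallest total intersection number with every closed curve. This follows from a variational formula for the earthquake measure in terms of the two Liouville currents. We deduce that earthquake paths are geodesics for a family of proper asymmetric distances on Teichm\"uller space, that all intersection numbers are convex functions of infinitesimal earthquakes, and that the stable Thurston norm defines a length function on the quasisymmetric group. We also find the limits of the bending laminations of Anti-de Sitter spacetimes whose left and right metrics degenerate at the same rate to a filling pair of laminations.
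\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Thurston's earthquake theorem \cite{Thu86,Ker83} states that for any two points $X$, $Y$ of the Teichm\"uller space $\T(S)$ of a hyperbolic surface, there is a unique measured geodesic lamination $\lambda(X,Y)$ whose left earthquake takes $X$ to $Y$. Kerckhoff \cite{Ker83} solved the Nielsen realization problem by using earthquake paths as a substitute for straight lines. Mess \cite{Mes07} later gave the theorem a Lorentzian meaning: $\frac12\lambda(X,Y)$ and $\frac12\lambda(Y,X)$ are the bending laminations of the convex core of the Anti-de Sitter spacetime with left and right metrics $X$ and $Y$. There is also an infinitesimal theorem, due to Kerckhoff \cite{Ker85} for closed surfaces. Diaf \cite{Dia23} extended it to all continuous vector fields on the circle, using convex hulls in Half-pipe geometry.

These constructions say little about compositions. Two left earthquakes along crossing laminations have the same effect on the surface as a single left earthquake. Its lamination, however, comes from a new convex hull, and in general shares no leaf with the first two. Compositions have been studied for their fixed points by Bonsante and Schlenker \cite{BS12}, and for their cost by Thurston \cite{Thu98} and by Huang, Ohshika, Pan and Papadopoulos \cite{HOPP24}, who ask how efficiently one can travel between two surfaces by earthquakes. In their \emph{earthquake metric}, each lamination is measured on the surface where it is used. For this metric, long earthquake paths are not geodesics \cite[Theorem 1.12]{HOPP24}.

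\subsection{Main results}

We show that the answer is the opposite one as soon as all laminations are measured against a fixed curve or a fixed metric. Let $S$ be a hyperbolic surface, of finite or infinite type, and let $i(\cdot,\cdot)$ denote the intersection number. Closed geodesics are not assumed to be simple.

\begin{theorem}[Triangle inequality]\label{TH1}
For all $X,Y,Z\in\T(S)$ and every closed geodesic $\gamma$,
$$i(\gamma,\lambda(X,Z))\leq i(\gamma,\lambda(X,Y))+i(\gamma,\lambda(Y,Z)).$$
\end{theorem}

By induction, the direct earthquake is optimal among all finite sequences of left earthquakes, for all curves at once. To our knowledge, the closest earlier statement is the classical estimate (see \cite{Ker83})
\begin{equation}\label{classical}
|\ell_X(\gamma)-\ell_Y(\gamma)|\leq i(\gamma,\lambda(X,Y))\leq \ell_X(\gamma)+\ell_Y(\gamma).
\end{equation}
It gives Theorem \ref{TH1} up to an error of twice the length of $\gamma$, which exceeds all three terms when the surfaces are close to each other.

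Theorem \ref{TH1} follows from a formula for $\lambda(X,Y)$. A \emph{ladder} along $\gamma$ is a $\gamma$-invariant foliation $\nu$ of $\HH$ by geodesics crossing the axis of $\gamma$. Geodesics are determined by their endpoints, so a ladder can be realized in any $X\in\T(S)$. Its \emph{shear} in $X$ is
$$\sigma_X(\nu)=\int_\gamma\cos\theta_\nu\, d\ell_X,$$
where $\theta_\nu\in(0,\pi)$ is the counterclockwise angle from $\gamma$ to $\nu$.

\begin{theorem}\label{TH2}
For all $X,Y\in\T(S)$ and every closed geodesic $\gamma$,
$$i(\gamma,\lambda(X,Y))=\sup_\nu\big(\sigma_Y(\nu)-\sigma_X(\nu)\big),$$
where $\nu$ runs over all ladders along $\gamma$.
\end{theorem}

The right-hand side involves neither earthquakes nor convex hulls. The shear $\sigma_X(\nu)$ is linear in the Liouville current $L_X$, see \eqref{liouville}, so $\lambda(X,Y)$ is determined by the difference $L_Y-L_X$.

Our first application is that earthquake paths are geodesics.

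\begin{theorem}\label{TH3}
Let $S$ be closed and fix $X_0\in\T(S)$. Then
$$d_{X_0}(X,Y):=\ell_{X_0}(\lambda(X,Y))$$
is an asymmetric distance on $\T(S)$ with compact closed balls, and all left earthquake paths are geodesics. Moreover, $d_{X_0}(X,Z)=d_{X_0}(X,Y)+d_{X_0}(Y,Z)$ if and only if $i(\lambda(X,Y),\lambda(Y,Z))=0$.
\end{theorem}

Thus the geodesics from $X$ to $Y$ are exactly the paths $t\mapsto\E^{\lambda_t}(X)$, where $\E^\lambda$ denotes the left earthquake along $\lambda$ and the measure $\lambda_t$ increases continuously from $0$ to $\lambda(X,Y)$. The distance depends on $X_0$, and mapping classes act on it by bi-Lipschitz maps. For punctured surfaces, Pan \cite{Pan16} had shown that earthquake rays are almost geodesics for a Hilbert metric.

Next, for $S$ closed and $v\in\mathrm{T}_X\T(S)$, let $\lambda_X(v)$ be the measured lamination whose infinitesimal left earthquake is $v$.

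\begin{theorem}\label{TH4}
Let $S$ be closed and $X\in\T(S)$. For every geodesic current $c$, the function $v\mapsto i(c,\lambda_X(v))$ is convex on $\mathrm{T}_X\T(S)$.
\end{theorem}

The single case $c=L_X$ is Thurston's convexity theorem \cite[Theorem 5.2]{Thu98}, on which the earthquake norm is based; see \cite{BF20} for its Half-pipe interpretation.

We also obtain a result in the universal setting. For a quasisymmetric homeomorphism $f$ of the circle, let $\E_f$ be the left earthquake of $\HH$ which extends $f$, and let $\lambda_f$ be its measure. We write $\lambda[x,y]$ for the transverse measure of the segment $[x,y]$, and define the \emph{stable Thurston norm} by
$$\lVert\lambda\rVert_\infty=\lim_{T\to+\infty}\frac1T\sup_{d(x,y)=T}\lambda[x,y].$$
The limit exists by subadditivity.

\begin{theorem}\label{TH5}
For every $K$ there is a constant $C$ such that, for all $K$-quasisymmetric homeomorphisms $f$, $g$ and all $x,y\in\HH$,
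$$\lambda_{g\circ f}[x,y]\leq\lambda_f[x,y]+\lambda_g[\E_f(x),\E_f(y)]+C.$$
Consequently, $1+\lVert\lambda_{g\circ f}\rVert_\infty\leq(1+\lVert\lambda_f\rVert_\infty)(1+\lVert\lambda_g\rVert_\infty)$.
\end{theorem}

In particular, for closed $S$, the quantity $\log(1+\lVert\lambda(X,Y)\rVert_\infty)$, computed on $X$, is an asymmetric distance invariant under the mapping class group.

\subsection{Bending laminations at infinity}

Since Theorem \ref{TH2} only involves currents, we can let both surfaces go to the Thurston boundary. Recall from \cite{GM91} that two measured laminations $\mu$, $\mu'$ which jointly fill a closed surface correspond to the foliations $|dx|$ and $|dy|$ of a unique quadratic differential. We call $|dy-dx|$ and $|dy+dx|$ its \emph{diagonal foliations}.

\begin{theorem}\label{TH6}
Let $S$ be closed, and let $\mu,\mu'\in\ML(S)$ have no leaf in common. Assume that $t_n\to+\infty$, $L_{X_n}/t_n\to\mu$ and $L_{Y_n}/t_n\to\mu'$. Then $\lambda(X_n,Y_n)/t_n$ and $\lambda(Y_n,X_n)/t_n$ converge, and their limits depend only on $(\mu,\mu')$. If $\mu$ and $\mu'$ jointly fill, these limits are the two diagonal foliations.
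\end{theorem}

By Mess's correspondence, this describes the asymptotic bending of the convex cores of the associated Anti-de Sitter spacetimes.

\subsection{The strategy of the proof}

If a ladder is built from the leaves of $\lambda$, then the earthquake along $\lambda$ increases its shear by exactly $i(\gamma,\lambda)$. This is a form of the familiar fact that earthquakes are translations in shear coordinates \cite{Bon96,Wri18}. The new point is that the shear of any other ladder increases by at most this amount.

Normalize the earthquake to be the identity on one stratum. It then moves all points of the circle counterclockwise. This observation of Thurston is the nonlinear counterpart of the support plane inequality used in \cite{Dia23}. It implies that, seen from that stratum, every ladder rotates counterclockwise, in the spirit of Kerckhoff's monotonicity of angles \cite{Ker83}. So $\cos\theta_\nu$ decreases, as long as the angle does not go beyond $\pi$, and the shear can only increase through the slip along the leaves.

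The angle stays below $\pi$ for ladders lying on one side of $\lambda$. Those lying on the other side are handled with the inverse earthquake. A general ladder is reduced to these two cases by taking a minimum and a maximum.

\subsection{Organization of the paper}

Section \ref{sec2} recalls earthquakes and introduces ladders. Section \ref{sec3} contains the main estimate, which holds for every orientation-preserving circle homeomorphism. We prove Theorems \ref{TH1}, \ref{TH2} and \ref{TH5} in Section \ref{sec4}, Theorems \ref{TH3} and \ref{TH4} in Section \ref{sec5}, and Theorem \ref{TH6} in Section \ref{sec6}.

\section{Preliminaries on earthquakes and ladders}\label{sec2}

\subsection{Earthquakes of the hyperbolic plane}

The \emph{strata} of a geodesic lamination of $\HH$ are its leaves and its complementary regions, called \emph{gaps}. A \emph{left earthquake} is a bijection $\E(x)=A_x(x)$ of $\HH$, where $A_x$ is an orientation-preserving isometry depending only on the stratum of $x$. It is required that $A_x^{-1}A_y$ be either the identity or a hyperbolic isometry whose axis weakly separates the strata of $x$ and $y$, and which translates to the left as seen from the stratum of $x$.

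By \cite{Thu86}, every orientation-preserving homeomorphism $f$ of $\mathbb{S}^1$ is the boundary value of a left earthquake $\E=\E_f$. It is unique except on the leaves where it is discontinuous. On such a leaf we choose the isometry halfway between the two one-sided limits. With this convention, $\E_{\gamma'f\gamma}=\gamma'\E_f\gamma$ for all orientation-preserving isometries $\gamma,\gamma'$. We use the following facts from \cite{Thu86}.

\begin{enumerate}
\item[(E1)] For every $x$, the homeomorphism $h=A_x^{-1}f$ has a lift $\tilde h:\R\to\R$ with $\tilde h(p)\geq p$ for all $p$, and with equality at the ideal points of the stratum of $x$. Here the circle is oriented counterclockwise.
\item[(E2)] Let $x=x_0,\dots,x_n=y$ subdivide a geodesic segment, and let $\tau_j$ be the translation length of $A_{x_j}^{-1}A_{x_{j+1}}$. As the mesh tends to zero, $\sum\tau_j$ tends to $\lambda[x,y]$, where $\lambda=\lambda_f$ is the \emph{earthquake measure}.
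\item[(E3)] The map $\E^{-1}$ is a right earthquake with boundary value $f^{-1}$ and measure $\lambda'=f_*\lambda$. In particular, $\lambda'[\E x,\E y]=\lambda[x,y]$.
\end{enumerate}

In $\lambda[x,y]$, an atomic leaf through exactly one of $x$, $y$ counts for half of its weight, and a leaf through both is not counted. Thus $\lambda[\cdot,\cdot]$ is a pseudo-distance which is additive along geodesics.

\subsection{Ladders}

Let $\alpha$ be an oriented geodesic. We always orient the geodesics crossing $\alpha$ from the right of $\alpha$ to its left. In the upper half-plane, normalize $\alpha(r)=ie^r$. The geodesics crossing $\alpha$ are parametrized by $(r,w)\in\R^2$, their endpoints being
\begin{equation}\label{coord}
-e^{r+w}\quad\text{and}\quad e^{r-w}.
\end{equation}
This geodesic meets $\alpha$ at $\alpha(r)$, and the counterclockwise angle $\theta\in(0,\pi)$ from $\alpha$ to it satisfies $\cos\theta=\tanh w$. By \eqref{coord}, two such geodesics do not cross if and only if
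\begin{equation}\label{lip}
|w_1-w_2|\leq|r_1-r_2|,
\end{equation}
and equality means that they share an endpoint. Since $|d\theta/dw|\leq1$, condition \eqref{lip} implies $|\theta_1-\theta_2|\leq|r_1-r_2|$.

\begin{defi}
A \emph{ladder} along $\alpha$ is a family $\nu$ of pairwise disjoint geodesics crossing $\alpha$, called \emph{rungs}, one through each point $z\in\alpha$. We require that both endpoints of the rung tend to an end of $\alpha$ when $z$ tends to that end. The angle of the rung at $z$ is denoted by $\theta_\nu(z)$.
\end{defi}

So a ladder is the graph of a $1$-Lipschitz function $w_\nu(r)$, and every bounded $1$-Lipschitz function defines a ladder. By the condition at the ends, the rungs foliate all of $\HH$.

Equivalently, the two endpoints of the rung move continuously and monotonically from one end of $\alpha$ to the other. Hence an orientation-preserving homeomorphism $f$ of the circle sends $\nu$ to a ladder $f\nu$ along $f(\alpha)$. Here and below, $f$ acts on geodesics through their endpoints.

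We write $\nu_1\leq\nu_2$ if $\theta_{\nu_1}\leq\theta_{\nu_2}$ on $\alpha$. Two ladders have a minimum $\nu_1\wedge\nu_2$ and a maximum $\nu_1\vee\nu_2$, given by the pointwise minimum and maximum of the angles.

\begin{lemma}\label{order}
We have $\nu_1\leq\nu_2$ if and only if no rung of $\nu_1$ is obtained from a rung of $\nu_2$ by moving both endpoints strictly counterclockwise, each on its own side of $\alpha$. In particular, the map $\nu\mapsto f\nu$ preserves the order, minima and maxima.
\end{lemma}

\begin{proof}
By \eqref{coord}, such a pair of rungs exists if and only if $w_{\nu_2}(r_2)-w_{\nu_1}(r_1)>|r_1-r_2|$ for some $r_1,r_2$. The functions are $1$-Lipschitz, so this happens if and only if $w_{\nu_2}>w_{\nu_1}$ somewhere, that is, $\theta_{\nu_2}<\theta_{\nu_1}$ somewhere. It follows that $\nu\mapsto f\nu$ is an isomorphism of ordered sets.
\end{proof}

\begin{lemma}\label{potential}
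The unit vector field $\xi$ tangent to the oriented rungs of a ladder $\nu$ is $1$-Lipschitz, and it is the gradient of a function $u_\nu:\HH\to\R$.
\end{lemma}

\begin{proof}
Take points $z$, $z'$ on distinct rungs. The rungs bound nested half-planes, so the geodesic from $z$ to $z'$ crosses both of them with the same sign. By \eqref{lip}, applied to this geodesic, the two angles differ by at most $d(z,z')$. Thus $\xi$ is $1$-Lipschitz. The dual $1$-form $\xi^\flat$ satisfies
$$d\xi^\flat(\xi,\cdot)=\langle\nabla_\xi\xi,\cdot\rangle-\tfrac12d|\xi|^2=0$$
almost everywhere. In dimension two this means that $\xi^\flat$ is closed, hence exact.
\end{proof}

We call $u_\nu$ the \emph{potential} of $\nu$. It is $1$-Lipschitz, and for $x<y$ on $\alpha$,
\begin{equation}\label{intcos}
u_\nu(y)-u_\nu(x)=\int_x^y\cos\theta_\nu\,d\ell.
\end{equation}

\section{The effect of an earthquake on a ladder}\label{sec3}

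In this section, $f$ is any orientation-preserving homeomorphism of $\mathbb{S}^1$, with left earthquake $\E$ and measure $\lambda$. We fix an oriented geodesic $\alpha$ and put $\beta=f(\alpha)$.

\subsection{Adapted ladders}

\begin{defi}
A ladder $\nu$ along $\alpha$ is \emph{adapted} to $\E$ on a segment $I\subset\alpha$ if every leaf meeting $I$ is a rung and, for every $z\in I$, the isometry $A_z$ sends the oriented rung of $\nu$ through $z$ to an oriented rung of $f\nu$. The same definition applies to right earthquakes.
\end{defi}

\begin{lemma}\label{adapted}
Assume that some leaf crosses $\alpha$, and let $I\subset\alpha$ and $I'\subset\beta$ be compact segments. There is a ladder $\nu_0$ adapted to $\E$ on $I$ such that $f\nu_0$ is adapted to $\E^{-1}$ on $I'$.

If $f$ conjugates a hyperbolic isometry $\gamma$ with axis $\alpha$ to an isometry, then $\nu_0$ can be chosen $\gamma$-invariant and independent of $I$ and $I'$.
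\end{lemma}

\begin{proof}
Denote by $(a,b)$ the geodesic with left endpoint $a$ and right endpoint $b$. Start with all the leaves crossing $\alpha$. They meet $\alpha$ in a closed set, and each component $J$ of its complement lies in a gap. We fill in $J$ as follows.
\begin{itemize}
\item If $J$ lies between two leaves $(a_0,b_0)$ and $(a_1,b_1)$, add the geodesics $(a,b_0)$ for $a$ between $a_0$ and $a_1$, and $(a_1,b)$ for $b$ between $b_0$ and $b_1$.
\item If $J$ is a ray going from a leaf $(a_0,b_0)$ to an end $e$ of $\alpha$, add the geodesics $(a,b_0)$ for $a$ strictly between $a_0$ and $e$.
\end{itemize}
We obtain a family $\mathcal F$ of disjoint geodesics, one through each point of $\alpha$.

The points $a_j$, $b_j$, $e$ are ideal points of the gap, so $f$ agrees at these points with the isometry $A$ of the gap. Therefore $f$ and $A$ send the geodesics added over $J$ to the same family. This is also the family that our recipe produces from $\beta$ and $\lambda'$. Hence $\mathcal F$ and $f\mathcal F$ satisfy the conditions for being adapted at all points of $\alpha$ and $\beta$.

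The condition at the ends may fail for $\mathcal F$. However, being adapted on $I$ and on $I'$ only involves members of $\mathcal F$ which meet a compact part of $\alpha$. Making the function $w$ of $\mathcal F$ constant on each side of a large interval gives the ladder $\nu_0$. In the equivariant case $\mathcal F$ is $\gamma$-invariant, so $w$ is bounded and we take $\nu_0=\mathcal F$.
\end{proof}

\subsection{Rotation of the rungs}

Fix $z\in\alpha$ and put $h=A_z^{-1}f$. If $\nu$ is a ladder along $\alpha$, then $h\nu$ foliates $\HH$, so it has exactly one rung through $z$. Let $\theta^*_\nu(z)$ be the counterclockwise angle from $\alpha$ to this oriented rung. A priori it is only defined modulo $2\pi$.

\begin{lemma}\label{rotation}
If $\nu_0$ is adapted to $\E$ on a segment containing $z$, and $\nu\leq\nu_0$, then
$$\theta_\nu(z)\leq\theta^*_\nu(z)\leq\theta_{\nu_0}(z).$$
If no leaf crosses $\alpha$, then $\theta_\nu(z)\leq\theta^*_\nu(z)<\pi$ for every ladder $\nu$.
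\end{lemma}

\begin{proof}
Parametrize the circle by the visual angle at $z$, with the forward end of $\alpha$ at $0$. A rung is then a pair $(p,q)$, with left endpoint $p\in(0,\pi)$ and right endpoint $q\in(-\pi,0)$. Along a ladder, $p$ is non-increasing and $q$ is non-decreasing.

Let $\tilde h$ be the lift given by (E1). Since $0<\tilde h(p)-\tilde h(q)<2\pi$, the image of $(p,q)$ passes through $z$ if and only if
\begin{equation}\label{through}
\tilde h(p)-\tilde h(q)=\pi.
\end{equation}
Let $(p,q)$ be the rung of $\nu$ satisfying \eqref{through}. We take $\theta^*:=\tilde h(p)$ as the value of $\theta^*_\nu(z)$.

Put $\theta=\theta_\nu(z)$. Since $(\theta,\theta-\pi)$ is also a rung of $\nu$, we have $p\geq\theta$ or $q\geq\theta-\pi$. In the first case $\theta^*\geq p\geq\theta$. In the second case $\theta^*=\tilde h(q)+\pi\geq q+\pi\geq\theta$. This proves the lower bounds.

If no leaf crosses $\alpha$, the ends of $\alpha$ are ideal points of the stratum of $z$, and so $\theta^*<\tilde h(\pi)=\pi$.

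Finally assume that $\nu\leq\nu_0$, and let $(p_0,q_0)$ be the rung of $\nu_0$ satisfying \eqref{through}. If $\tilde h(p)>\tilde h(p_0)$, then also $\tilde h(q)>\tilde h(q_0)$. Thus $p>p_0$ and $q>q_0$, which contradicts Lemma \ref{order}. Hence $\theta^*\leq\tilde h(p_0)$.

Since $\nu_0$ is adapted, $\tilde h(p_0)\equiv\theta_{\nu_0}(z)$ modulo $2\pi$. The stratum of $z$ meets $\alpha$, so it has an ideal point in $[\pi,2\pi]$. This point is fixed by $\tilde h$, which gives $0<\tilde h(p_0)<2\pi$. Therefore $\tilde h(p_0)=\theta_{\nu_0}(z)$.
\end{proof}

\subsection{The main estimate}

Fix $x<y$ on $\alpha$. For a ladder $\nu$ along $\alpha$, set
$$D(\nu)=\big(u_{f\nu}(\E y)-u_{f\nu}(\E x)\big)-\big(u_\nu(y)-u_\nu(x)\big).$$

\begin{prop}\label{onesided}
Let $\nu_0$ be adapted to $\E$ on $[x,y]$. Then:
\begin{enumerate}
\item $D(\nu)\leq\lambda[x,y]$ for every ladder $\nu\leq\nu_0$.
\item $D(\nu_0)=\lambda[x,y]$.
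\end{enumerate}
If instead no leaf crosses $\alpha$, then $D(\nu)\leq0$ for every ladder $\nu$.
\end{prop}

\begin{proof}
Subdivide $[x,y]$ into intervals of equal length $\varepsilon$, and let $z<z'$ be consecutive points. Put $h=A_z^{-1}f$ and $B=A_z^{-1}A_{z'}$, and let $\tau$ be the translation length of $B$. The function $v=u_{f\nu}\circ A_z$ is a potential of $h\nu$. The contribution of $[z,z']$ to $D(\nu)$ is
$$\big(v(Bz')-v(z)\big)-\big(u_\nu(z')-u_\nu(z)\big).$$
By Lemma \ref{potential}, it is equal to
\begin{equation}\label{increment}
\big(v(Bz')-v(z')\big)+\varepsilon\big(\cos\theta^*_\nu(z)-\cos\theta_\nu(z)\big)+O(\varepsilon^2),
\end{equation}
with a universal constant in the error term.

If $B\neq\mathrm{Id}$, its axis meets $[z,z']$. So the first term of \eqref{increment} is at most $d(z',Bz')\leq\tau\cosh\varepsilon$. By Lemma \ref{rotation}, the second term is non-positive if $\nu\leq\nu_0$, or if no leaf crosses $\alpha$. We sum over the subdivision and let $\varepsilon\to0$. By (E2), this proves (1) and the last assertion.

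Now take $\nu=\nu_0$. The second term of \eqref{increment} vanishes by Lemma \ref{rotation}, so it remains to show that
\begin{equation}\label{slip}
v(Bz')-v(z')=\tau\,(1+O(\varepsilon)).
\end{equation}
We may assume that $B\neq\mathrm{Id}$. Let $l$ be the first leaf met by $[z,z']$. It is a rung of $\nu_0$, and it lies in the closure of the stratum of $z$. Thus $h$ fixes its endpoints, $l$ is a rung of $h\nu_0$, and $\nabla v$ is the unit tangent vector of $l$ along $l$.

The axis of $B$ meets $[z,z']$ and does not cross $l$. Moreover, $B$ translates along it from the right of $\alpha$ to its left. By \eqref{lip}, the oriented axis and $l$ are $O(\varepsilon)$-close in the unit tangent bundle at the points where they meet $\alpha$. By (E2), $\tau$ is bounded independently of the subdivision when $\varepsilon$ is small. So the orbit $s\mapsto B^sz'$, $s\in[0,1]$, stays $O(\varepsilon)$-close to $l$ in the unit tangent bundle. This orbit has length $\tau(1+O(\varepsilon^2))$, and $\nabla v$ is $1$-Lipschitz. Integrating $dv$ along it gives \eqref{slip}.
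\end{proof}

We now remove the hypothesis $\nu\leq\nu_0$. Fix also $x'<y'$ on $\beta$, and set
$$\Delta(\nu)=\int_{x'}^{y'}\cos\theta_{f\nu}\,d\ell-\int_x^y\cos\theta_\nu\,d\ell,$$
$$\delta=d(\E x,x')+d(\E y,y'),\qquad \delta'=d(x,\E^{-1}x')+d(y,\E^{-1}y').$$

\begin{prop}\label{main}
Every ladder $\nu$ along $\alpha$ satisfies
$$\Delta(\nu)\leq\lambda'[x',y']+2\delta+\delta'.$$
If $\nu_0$ is adapted to $\E$ on $[x,y]$, then $\Delta(\nu_0)\geq\lambda[x,y]-\delta$.
\end{prop}

\begin{proof}
Potentials are $1$-Lipschitz, so \eqref{intcos} gives $|\Delta(\nu)-D(\nu)|\leq\delta$. Together with Proposition \ref{onesided}, this proves the second assertion, and also the first one when no leaf crosses $\alpha$.

Otherwise, let $\nu_0$ be given by Lemma \ref{adapted} for $I=[x,y]$ and $I'=[x',y']$. Put $\nu^-=\nu\wedge\nu_0$ and $\nu^+=\nu\vee\nu_0$. At each point of $\alpha$,
$$\cos\theta_\nu+\cos\theta_{\nu_0}=\cos\theta_{\nu^-}+\cos\theta_{\nu^+}.$$
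By Lemma \ref{order}, the images of these four ladders satisfy the same identity on $\beta$. Using Proposition \ref{onesided}, we get
\begin{equation}\label{modular}
\Delta(\nu)=\Delta(\nu^+)+\big(\Delta(\nu^-)-\Delta(\nu_0)\big)\leq\Delta(\nu^+)+2\delta.
\end{equation}

To estimate $\Delta(\nu^+)$, compose $f$ with an isometry so that $\beta=\alpha$, and let $R$ be the reflection in $\alpha$. It acts on ladders by $\theta\mapsto\pi-\theta$, so it reverses the order and changes the sign of $\cos\theta$. By (E3), $R\,\E^{-1}R$ is a left earthquake with boundary value $Rf^{-1}R$. The ladder $Rf\nu_0$ is adapted to it on $[x',y']$. We have $Rf\nu^+\leq Rf\nu_0$, and $Rf^{-1}R$ sends $Rf\nu^+$ to $R\nu^+$. Proposition \ref{onesided}(1) for this earthquake, together with \eqref{intcos}, gives
$$\int_x^y(-\cos\theta_{\nu^+})\,d\ell-\int_{x'}^{y'}(-\cos\theta_{f\nu^+})\,d\ell\leq\lambda'[x',y']+\delta'.$$
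The left-hand side is $\Delta(\nu^+)$, and we conclude by \eqref{modular}.
\end{proof}

\section{Proof of the triangle inequality}\label{sec4}

\subsection{Closed geodesics}

Let $\gamma$ be a hyperbolic isometry with oriented axis $\alpha$. For a $\gamma$-invariant ladder $\nu$ along $\alpha$ and a $\gamma$-invariant measured lamination $\lambda$, we put
$$\sigma_\gamma(\nu)=\int_x^{\gamma x}\cos\theta_\nu\,d\ell,\qquad i(\gamma,\lambda)=\lambda[x,\gamma x],$$
where $x$ is any point of $\alpha$. The next statement requires no regularity of $f$, so the earthquake may be unbounded.

\begin{theorem}\label{cyclic}
Let $f$ be an orientation-preserving homeomorphism of $\mathbb{S}^1$ such that $\gamma$ and $\gamma'=f\gamma f^{-1}$ are hyperbolic isometries. Then
$$i(\gamma,\lambda_f)=\sup_\nu\big(\sigma_{\gamma'}(f\nu)-\sigma_\gamma(\nu)\big),$$
where $\nu$ runs over all $\gamma$-invariant ladders along the axis of $\gamma$.
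\end{theorem}

\begin{proof}
Choose $x\in\alpha$ and $x'\in\beta$, and apply Proposition \ref{main} with $y=\gamma^nx$ and $y'=\gamma'^nx'$. Since $\E\gamma=\gamma'\E$, the numbers $\delta$ and $\delta'$ do not depend on $n$. Moreover,
$$\lambda[x,y]=\lambda'[x',y']=n\,i(\gamma,\lambda_f),\qquad\Delta(\nu)=n\big(\sigma_{\gamma'}(f\nu)-\sigma_\gamma(\nu)\big).$$
Dividing by $n$ and letting $n\to+\infty$, we obtain
$$\sigma_{\gamma'}(f\nu)-\sigma_\gamma(\nu)\leq i(\gamma,\lambda_f).$$
If some leaf crosses $\alpha$, the second assertion of Proposition \ref{main} shows in the same way that the invariant ladder of Lemma \ref{adapted} achieves equality.

If no leaf crosses $\alpha$, then $i(\gamma,\lambda_f)=0$, and it remains to see that the supremum is non-negative. Let $\ell$, $\ell'$ be the translation lengths of $\gamma$, $\gamma'$. In logarithmic coordinates on each side of the axes, $f$ is at bounded distance from multiplication by $\ell'/\ell$. So if $w_\nu$ is a constant tending to $\pm\infty$, then $w_{f\nu}$ tends uniformly to $\pm\infty$, and the difference of shears tends to $\pm(\ell'-\ell)$. The supremum is thus at least $|\ell'-\ell|$.
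\end{proof}

\begin{proof}[Proof of Theorems \ref{TH1} and \ref{TH2}]
The marking from $X$ to $Y$ induces a circle homeomorphism $f$ which conjugates the two Fuchsian groups, and $\lambda_f$ is the lift of $\lambda(X,Y)$. So Theorem \ref{TH2} follows from Theorem \ref{cyclic}. For each ladder $\nu$ along $\gamma$, we then have
\begin{align*}
\sigma_Z(\nu)-\sigma_X(\nu)&=\big(\sigma_Y(\nu)-\sigma_X(\nu)\big)+\big(\sigma_Z(\nu)-\sigma_Y(\nu)\big)\\
&\leq i(\gamma,\lambda(X,Y))+i(\gamma,\lambda(Y,Z)).
\end{align*}
Taking the supremum over $\nu$ gives Theorem \ref{TH1}.
\end{proof}

Since $|\sigma_X(\nu)|\leq\ell_X(\gamma)$, the formula and the constant ladders used above also recover \eqref{classical}.

\begin{example}
Let $f(s)=s$ for $s\geq0$ and $f(s)=e^\tau s$ for $s\leq0$, and let $\gamma$ be a dilation of translation length $\ell$. Then $f$ adds $\tau/2$ to both $r$ and $w$, so
$$i(\gamma,\lambda_f)=\ell\,\sup_{w\in\R}\big(\tanh(w+\tau/2)-\tanh w\big).$$
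For $\tau\leq0$ this vanishes, as $f$ is a left earthquake along the axis. For $\tau>0$, the map $f$ is a right earthquake along the axis, and its left earthquake measure has mass $2\tanh(\tau/4)$ per unit length of the axis.
\end{example}

\subsection{Quasisymmetric homeomorphisms}

\begin{proof}[Proof of Theorem \ref{TH5}]
We denote by $C$ various constants depending only on $K$. The earthquake measure of a quasisymmetric map gives bounded mass to unit segments, with a bound depending only on the quasisymmetry constant \cite{Thu86,GHL02}. The subdivision used in Proposition \ref{onesided} also gives
\begin{equation}\label{qi}
d(\E_fx,\E_fy)\leq d(x,y)+\lambda_f[x,y],
\end{equation}
and similarly for $\E_f^{-1}$. Thus $\E_f$, $\E_g$ and $\E_{gf}$ are $C$-quasi-isometries. Since $\E_{gf}$ and $\E_g\E_f$ have the same boundary value, they are at distance at most $C$.

Let $\alpha$ be the geodesic from $x$ to $y$. We may assume that $d(x,y)$ is larger than a given constant $C$ and that some leaf of $\lambda_{gf}$ crosses $\alpha$, since otherwise the inequality is trivial. Let $x',y'$ be the projections of $\E_fx,\E_fy$ to $f(\alpha)$, and let $x'',y''$ be the projections of $\E_{gf}x,\E_{gf}y$ to $gf(\alpha)$. By the Morse lemma, $x'<y'$ and $x''<y''$. Also, the errors $\delta$, $\delta'$ associated with these points are at most $C$ for each of $f$, $g$ and $gf$.

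Let $\nu_0$ be adapted to $\E_{gf}$ on $[x,y]$. With the obvious notation, $\Delta_{gf}(\nu_0)=\Delta_f(\nu_0)+\Delta_g(f\nu_0)$. Applying Proposition \ref{main} to the three terms, and then (E3), we obtain
\begin{align*}
\lambda_{gf}[x,y]&\leq\lambda'_f[x',y']+\lambda'_g[x'',y'']+C\\
&\leq\lambda_f[x,y]+\lambda_g[\E_fx,\E_fy]+C.
\end{align*}
Finally, we divide by $d(x,y)$, let it tend to infinity and use \eqref{qi}. This gives
$$\lVert\lambda_{gf}\rVert_\infty\leq\lVert\lambda_f\rVert_\infty+\lVert\lambda_g\rVert_\infty(1+\lVert\lambda_f\rVert_\infty),$$
which is the second assertion.
\end{proof}

\section{Triangle inequality $\implies$ Geodesics and convexity}\label{sec5}

From now on, $S$ is closed. By Bonahon \cite{Bon88}, the intersection number is continuous on geodesic currents, weighted closed geodesics are dense, and $i(L_X,\cdot)=\ell_X$. So Theorem \ref{TH1} holds with $\gamma$ replaced by any current. By Otal \cite{Ota90}, a current is determined by its intersection numbers with closed geodesics.

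We also use the following results of Kerckhoff \cite{Ker83,Ker85}. The map $\lambda\mapsto\E^\lambda(X)$ is a homeomorphism from $\ML(S)$ to $\T(S)$, and likewise for right earthquakes. The path $t\mapsto\E^{t\lambda}(X)$ is an integral curve of a vector field $e(\cdot,\lambda)$. The vector $e(X,\lambda)$ is continuous in $(X,\lambda)$, and $e(X,\cdot)$ is a homeomorphism onto $\mathrm{T}_X\T(S)$, whose inverse is $\lambda_X$.

\begin{proof}[Proof of Theorem \ref{TH3}]
The triangle inequality for $d_{X_0}$ is Theorem \ref{TH1} for the current $L_{X_0}$. The function $\ell_{X_0}$ is proper on $\ML(S)$ and vanishes only at $0$. Hence $d_{X_0}$ separates points, and its forward and backward closed balls are compact. For $s<t$ we have $\lambda(\E^{s\lambda}(X),\E^{t\lambda}(X))=(t-s)\lambda$, so earthquake paths are geodesics.

Put $\lambda_1=\lambda(X,Y)$, $\lambda_2=\lambda(Y,Z)$ and $\lambda_3=\lambda(X,Z)$. If $i(\lambda_1,\lambda_2)=0$, both earthquakes are supported on one lamination. Then $\lambda_3=\lambda_1+\lambda_2$, and equality holds in the triangle inequality.

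Conversely, assume that equality holds, and realize the three laminations on $X_0$. For a unit tangent vector $v$ of $X_0$ and $t\geq0$, let $[x,y]$ be a lift of the geodesic segment of length $t$ directed by $v$, and put
$$a(v,t)=\lambda_1[x,y]+\lambda_2[x,y]-\lambda_3[x,y].$$
This is an additive cocycle over the geodesic flow. Its period on a closed geodesic $\gamma$ is $i(\gamma,\lambda_1)+i(\gamma,\lambda_2)-i(\gamma,\lambda_3)$, which is non-negative by Theorem \ref{TH1}.

By the specification property of the geodesic flow, $x$ and $y$ are at uniformly bounded distance from $z$ and $\gamma z$, for some deck transformation $\gamma$ and some point $z$ on its axis. The pseudo-distances $\lambda_j[\cdot,\cdot]$ are bounded on pairs of points at bounded distance. Hence $a\geq-C$ for some constant $C$. On the other hand, by Crofton's formula, the mean of $a(\cdot,t)$ for the Liouville probability measure is proportional to $\ell_{X_0}(\lambda_1)+\ell_{X_0}(\lambda_2)-\ell_{X_0}(\lambda_3)$, which is zero.

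Suppose that some period is positive. Following that closed geodesic many times, we find $T>0$ and a non-empty open set on which $a(\cdot,T)\geq2C+1$. By ergodicity, almost every orbit enters this set, so $\liminf_{t\to+\infty}a(v,t)\geq1$ for almost every $v$. This contradicts Fatou's lemma.

All periods therefore vanish, and $\lambda_3=\lambda_1+\lambda_2$ as currents by Otal's theorem. Since $i(\lambda_3,\lambda_3)=0$, we conclude that $i(\lambda_1,\lambda_2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH4}]
The function is positively homogeneous, so we must show that it is subadditive. Let $\lambda_j=\lambda_X(v_j)$ for $j=1,2$. For $t>0$, put
$$Z_t=\E^{t\lambda_2}(\E^{t\lambda_1}(X)),\qquad\mu_t=\tfrac1t\lambda(X,Z_t).$$
By Theorem \ref{TH1}, every current $c$ satisfies
\begin{equation}\label{mut}
i(c,\mu_t)\leq i(c,\lambda_1)+i(c,\lambda_2).
\end{equation}
Taking $c=L_X$ shows that $\mu_t$ is bounded, so $\mu_t\to\mu$ along some sequence $t\to0$. In a chart centered at $X$, the continuity of $e$ gives $Z_t=t(v_1+v_2)+o(t)$. Along the sequence, it also gives $Z_t=\E^{t\mu_t}(X)=t\,e(X,\mu)+o(t)$. Thus $\mu=\lambda_X(v_1+v_2)$, and we pass to the limit in \eqref{mut}.
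\end{proof}

\section{Bending laminations at infinity}\label{sec6}

Fix a closed geodesic $\gamma$, and let $\mathcal A$ be the open annulus of geodesics crossing its axis, modulo $\gamma$. Each current $c$ induces a measure on $\mathcal A$ of total mass $i(\gamma,c)$. In the coordinates \eqref{coord} of $X$, the Liouville current is $L_X=dr\,dw/(2\cosh^2w)$. Integrating in $w$, we find
\begin{equation}\label{liouville}
\sigma_X(\nu)=L_X\{w<w_\nu\}-L_X\{w>w_\nu\}.
\end{equation}
The first set consists of the geodesics obtained from a rung by moving both endpoints strictly counterclockwise, and the second by moving them strictly clockwise. So these sets do not depend on $X$, and from now on we use the coordinates $(r,w)$ of one fixed metric.

\begin{prop}\label{limit}
Under the hypotheses of Theorem \ref{TH6}, $i(\gamma,\lambda(X_n,Y_n))/t_n$ converges to $\sup_\nu N(\nu)$, where
$$N(\nu)=\mu'\{w\leq w_\nu\}-\mu'\{w>w_\nu\}+\mu\{w\geq w_\nu\}-\mu\{w<w_\nu\}.$$
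\end{prop}

\begin{proof}
On $\mathcal A$, the measures $L_{X_n}/t_n$ converge vaguely to $\mu$, and their total masses converge to $i(\gamma,\mu)$. So they converge weakly as finite measures, and likewise $L_{Y_n}/t_n\to\mu'$. By \eqref{lip} and periodicity, the supports of $\mu$ and $\mu'$ in $\mathcal A$ are compact. Put
$$F_n(\nu)=\tfrac1{t_n}\big(\sigma_{Y_n}(\nu)-\sigma_{X_n}(\nu)\big).$$
By Theorem \ref{TH2}, we must show that $\sup F_n\to\sup N$.

For the upper bound, let $\nu_n$ be any sequence of ladders. The functions $w_{\nu_n}$ are periodic and $1$-Lipschitz. Up to a subsequence, they converge uniformly, either to the function of a ladder $\nu$ or to $\pm\infty$. In the second case, let $w_\nu$ be a large constant of the same sign. In both cases, \eqref{liouville} and the portmanteau theorem give $\limsup F_n(\nu_n)\leq N(\nu)$.

For the lower bound, fix $\nu$. Let $K$ and $K'$ be the closed periodic sets of parameters $r$ whose rungs are leaves of $\mu$ and of $\mu'$ respectively. Each half-leaf of a measured lamination is dense in its minimal component. As $\mu$ and $\mu'$ have no common leaf, no leaf of $\mu$ shares an endpoint with a leaf of $\mu'$. By \eqref{lip} and compactness, for all small $\eta>0$,
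$$|w_\nu(k)-w_\nu(k')|\leq|k-k'|-2\eta\qquad\text{for all }k\in K,\ k'\in K'.$$
Define a ladder $\nu_\eta$ by
$$w_{\nu_\eta}(r)=\min\Big\{w_\nu(r)+\eta,\ \inf_{k\in K}\big(w_\nu(k)-\eta+|r-k|\big)\Big\}.$$
This function is within $\eta$ of $w_\nu$. It equals $w_\nu-\eta$ on $K$ and $w_\nu+\eta$ on $K'$. By the portmanteau theorem,
$$\liminf F_n(\nu_\eta)\geq\mu'\{w<w_{\nu_\eta}\}-\mu'\{w\geq w_{\nu_\eta}\}+\mu\{w>w_{\nu_\eta}\}-\mu\{w\leq w_{\nu_\eta}\}.$$
The right-hand side tends to $N(\nu)$ as $\eta\to0$, which concludes the proof.
\end{proof}

To identify the limit, we use three known facts. Let $\lambda$ be a measured lamination with maximal support, and let $F_\lambda(X)$ denote the horocyclic foliation of $X$ with respect to $\lambda$.
\begin{enumerate}
\item[(F1)] Every measured foliation which fills jointly with $\lambda$ is equal to $F_\lambda(X)$ for a unique $X$ \cite{Thu98,Mir08}.
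\item[(F2)] If $F_\lambda(X_t)=tF$, then $L_{X_t}/t\to F$ as $t\to+\infty$ \cite{Pap91,Bon88}.
\item[(F3)] If $F_\lambda(X)=|dx|$ and $\lambda=|dy|$ in positively oriented flat coordinates, then $F_\lambda(\E^{s\lambda}(X))=|dx+\epsilon s\,dy|$ \cite{Mir08,Wri18}. Here $\epsilon=\pm1$ is a universal sign, fixed by the orientation conventions.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{TH6}]
By Proposition \ref{limit}, all intersection numbers of $\lambda(X_n,Y_n)/t_n$ converge. So this sequence converges in $\ML(S)$ to a limit $\Lambda(\mu,\mu')$ depending only on $(\mu,\mu')$. Similarly, $\lambda(Y_n,X_n)/t_n\to\Lambda(\mu',\mu)$.

By \eqref{classical}, the surfaces $\E^{t\mu}(X_0)$ and $\E^{t\mu'}(X_0)$ satisfy the hypotheses of the theorem as $t\to+\infty$. Thus $\Lambda$ is defined on all pairs with no common leaf. Since the limit does not depend on the sequences, a diagonal argument shows that $\Lambda$ is continuous on this set.

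Now let $\mu=|dx|$ and $\mu'=|dy|$ jointly fill, where the coordinates are positively oriented, and put $\lambda=|dy-\epsilon\,dx|$. Assume first that $\lambda$ has maximal support. By (F1), there is $X_t$ with $F_\lambda(X_t)=t\mu$. Let $Y_t=\E^{t\lambda}(X_t)$. Applying (F3) in the coordinates $(tx,y-\epsilon x)$, we get
$$F_\lambda(Y_t)=|t\,dx+\epsilon t(dy-\epsilon\,dx)|=t\mu'.$$
By (F2), $L_{X_t}/t\to\mu$ and $L_{Y_t}/t\to\mu'$. Therefore $\Lambda(\mu,\mu')=|dy-\epsilon\,dx|$.

The lamination $\lambda$ has maximal support for a dense set of quadratic differentials, so by continuity this identity holds for all jointly filling pairs. Applying it to $(\mu',\mu)$, in the coordinates $(y,-x)$, gives $\Lambda(\mu',\mu)=|dy+\epsilon\,dx|$.
\end{proof}

\end{document}
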